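# Global weak solutions for multicomponent gas injection and polymer flooding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence for the conservation laws of two-phase compositional flow with constant equilibrium ratios, for any number of components and data of any size. The system is resonant and in general not of Temple class. If the fractional flow depends on the saturation only, the initial datum may be any measurable function; for a general fractional flow, any datum of bounded variation is allowed. We obtain the analogous result for multicomponent polymer flooding with Langmuir adsorption. The solutions are vanishing viscosity limits. Compactness of the tie lines follows from Sturm's theorem, and the flux is identified by a touching argument, after showing that thin layers of a different tie line cannot persist in a nonzero flux.

## 1. Introduction

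This paper is concerned with the Cauchy problem for two systems of conservation laws from enhanced oil recovery. The first is the basic model of gas injection [14]. A mixture of $n$ components, with overall composition $C$ in the simplex $\Delta=\{C\in[0,1]^n:\sum_iC_i=1\}$, moves through a porous medium according to

$$\partial_tC+\partial_xF(C)=0. \tag{1.1}$$

Volume change on mixing is neglected, and each component has a constant equilibrium ratio $K_i>0$. In the two-phase region $\Delta_2=\{C\in\Delta:\sum_iK_iC_i\ge1,\ \sum_iC_i/K_i\ge1\}$ the mixture splits into a liquid $X\in\Delta$ and a gas $Y\in\Delta$, with

$$Y_i=K_iX_i,\qquad C=(1-S)X+SY,\qquad F=(1-f)X+fY.$$

Here $S\in[0,1]$ is the gas saturation and $f$ the fractional flow. The line through $X$ and $Y$ is called a *tie line*. Outside $\Delta_2$ there is a single phase and $F(C)=C$.

The second system describes water of saturation $s$ carrying $n$ solutes, of concentrations $c_i$, which compete for adsorption on the rock [6]:

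$$\partial_ts+\partial_xf(s,c)=0,\qquad \partial_t\big(sc_i+\alpha_i\theta c_i\big)+\partial_x\big(c_if(s,c)\big)=0,\qquad \theta=\frac1{1+\sum_j\beta_jc_j}. \tag{1.2}$$

The literature on both models deals mostly with Riemann problems, *cf.* [14, 9, 11] for (1.1) and [10, 6] for (1.2). For three components, Khorsandi, Shen and Johns [11] construct a global Riemann solver and use it in front tracking simulations. To our knowledge, global existence for (1.1) with $n\ge3$ and general data has remained open. The speed of the saturation waves crosses the other characteristic speeds, so the theory for strictly hyperbolic systems does not apply.

The closest results on the Cauchy problem concern either systems in which *every* family is of Temple type [18, 20, 8, 2], or simpler resonant systems. Among the latter are Temple's theorem for one polymer without adsorption [19], the compensated compactness results of Lu [12], which use a bound on the variation of Riemann invariants, and the work of Bressan, Guerra and Shen [3] on scalar laws with regulated flux and triangular $2\times2$ systems.

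Our strategy has three parts. First, a family of affine functions of the state solves linear equations, and Sturm's theorem then gives strong convergence of the tie lines. Second, we identify the flux by touching a potential with paraboloids, as in the theory of viscosity solutions [5]; potentials are also the main tool in [3]. This requires *uniform* convergence of the tie lines, since the touching point could lie in a thin layer where the tie line is different. The third part, which is the main new point, excludes such layers. We show that a layer would have to travel with the mean velocity of each member of a one-parameter family of linear equations, and that these velocities differ unless the mean flux vanishes.

The coordinates we use come from chromatography [17], and their role in two-phase flow is known from [6, 9, 16]. The associated piecewise linear entropies and variation bounds go back to [20, 18, 8].

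Section 2 states the results and isolates the structure shared by the two models. Section 3 proves existence for systems with this structure, and Section 4 verifies it for (1.1) and (1.2). The appendix collects the facts we need on linear equations.

## 2. Preliminaries and main results

We write $h_\pm=\max\{\pm h,0\}$, and $H'$ for the linear part of an affine function $H$. The symbol $\rightharpoonup$ denotes weak-$*$ convergence in $L^\infty$. With a system $\partial_tU+\partial_xA(U)=0$ we associate the viscous problem

$$\partial_tU^\varepsilon+\partial_xA(U^\varepsilon)=\varepsilon\partial_x^2U^\varepsilon,\qquad U^\varepsilon(0)=U_0,\qquad 0<\varepsilon\le1. \tag{2.1}$$

**Definition 2.1** (Weak solution). A bounded measurable function $U$ on $(0,\infty)\times\mathbb R$, with values in the domain of $A$, is a *weak solution* with datum $U_0$ if

$$\int_0^\infty\!\!\int_{\mathbb R}\big(U\partial_t\xi+A(U)\partial_x\xi\big)\,dx\,dt+\int_{\mathbb R}U_0\,\xi(0,\cdot)\,dx=0\qquad\forall\xi\in C_c^\infty(\mathbb R^2).$$

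**Theorem 2.2** (Existence for gas injection). *Let $K_1,\dots,K_n\in(0,\infty)\setminus\{1\}$ be distinct, with $\min_iK_i<1<\max_iK_i$. Let $f:\Delta_2\to\mathbb R$ be Lipschitz, with $f=0$ where $S=0$ and $f=1$ where $S=1$. Let $C_0:\mathbb R\to\Delta$ be measurable. Assume that $f$ depends on $S$ only, or that $C_0$ has bounded variation. Then (1.1) has a weak solution with datum $C_0$.*

**Theorem 2.3** (Existence for polymer flooding). *Let $0<\alpha_1<\dots<\alpha_n$ and $\beta_i>0$. Let $f$ be locally Lipschitz on $[0,1]\times[0,\infty)^n$, with $f(0,c)=0$ and $f(1,c)=1$. Let $(s_0,c_0):\mathbb R\to[0,1]\times[0,\infty)^n$ be bounded and measurable. Assume that, for some $s_r\in[0,1)$, $f=0$ for $s\le s_r$ and $f>0$ for $s>s_r$, or that $c_0$ has bounded variation. Then (1.2) has a weak solution with this datum, with $0\le s\le1$ and $c$ nonnegative and bounded.*

Both theorems follow from a result for systems satisfying four hypotheses.

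**(H1)** The state space $\mathcal K\subset\mathbb R^N$ is compact and defined by finitely many affine inequalities $L_i\ge0$. The flux $A:\mathcal K\to\mathbb R^N$ is Lipschitz, and $|L_i'A-b_i|\le\Lambda L_i$ on $\mathcal K$ for some constants $b_i,\Lambda$.

**(H2)** There is a homeomorphism $U\mapsto(S,\zeta)=(S,\zeta_1,\dots,\zeta_q)$ from $\mathcal K$ onto a product $I_0\times I_1\times\dots\times I_q$ of nondegenerate compact intervals. Moreover $A(U)=\varphi(U)g(\zeta)$, where $\varphi$ is scalar and $\varphi,g$ are continuous. We also write $\varphi(S,\zeta)$, and call $\zeta$ the tie line.

**(H3)** For $k\ge1$ and $z\in\operatorname{int}I_k$ there are an affine function $H_z$ and continuous functions $w_z>0$, $d_z\neq0$ on $\mathcal K$ with

$$H_z=(\zeta_k-z)\,w_z=d_z\,H_z'g(\zeta).$$

The function $v_z=\varphi/d_z$ is Lipschitz, and $z\mapsto d_z(U)$ is injective on $\operatorname{int}I_k$ for each $U$. The dependence on $k$ is not displayed.

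**(H4)** For $a\in\operatorname{int}I_0$ there is an affine function $P_a$ with $P_a=(S-a)G_a(\zeta)$ on $\mathcal K$, where $G_a=P_a'g>0$.

A *truncation* is a function $T=\min\{z'',\max\{z',\zeta_k\}\}$ on $\mathcal K$, where $k\ge1$ and $z'<z''$ are rational points of $\operatorname{int}I_k$.

**Theorem 2.4** (Vanishing viscosity limit). *Assume (H1)–(H4), let $U_0:\mathbb R\to\mathcal K$ be measurable, and suppose that one of the following holds:*

- *(a) the sign of $\varphi(S,\zeta)$, in $\{-1,0,1\}$, is independent of $\zeta$;*
- *(b) $T(U_0)$ has finite total variation for every truncation $T$.*

*Then every sequence $\varepsilon\to0$ has a subsequence along which $U^\varepsilon\rightharpoonup U$, where $U$ is a weak solution with datum $U_0$. Furthermore:*

- *(i) $\zeta(U^\varepsilon)\to\zeta(U)$ in $L^1_{loc}$;*
- *(ii) $\partial_t|H_z(U)|+\partial_x\big(v_z(U)|H_z(U)|\big)\le0$ for all $k$ and $z$ as in (H3);*
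- *(iii) $U^\varepsilon\to U$ in $L^1_{loc}$ on the set where $\varphi(U)\ne0$ and $\varphi(\cdot,\zeta(U))$ is strictly convex or strictly concave near $S(U)$.*

*Remark 2.5.* Monotonicity of $f$ is not required, so fractional flows with gravity are included. We do not prove uniqueness, nor convergence of the whole family $U^\varepsilon$. The case in which both (a) and (b) fail is not covered.

## 3. Existence of weak solutions

This section contains the proof of Theorem 2.4. Throughout, $\omega(x)=1/\cosh x$, so that $|\omega'|,|\omega''|\le\omega$.

### 3.1. The viscous system

We modify the flux outside $\mathcal K$ and then remove the modification by testing with negative parts. This is a common device, *cf.* for instance [4, Section 3].

**Lemma 3.1.** *Problem (2.1) has a global solution with values in $\mathcal K$. For $t>0$ it belongs locally to the parabolic space $W^{2,1}_p$ for all $p<\infty$. In particular $U^\varepsilon$ and $\partial_xU^\varepsilon$ are continuous.*

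*Proof.* Let $\Pi$ be the projection onto $\mathcal K$, and replace $A$ by the bounded Lipschitz flux $A\circ\Pi$. Duhamel's formula gives a unique global solution $U$, bounded on bounded time intervals. Its regularity follows from the Schauder and $L^p$ estimates for the heat equation.

The function $u_i=L_i(U)$ solves $\partial_tu_i+\partial_xB_i=\varepsilon\partial_x^2u_i$, with $B_i=L_i'A(\Pi U)-b_i$. Where $u_i<0$, (H1) and Hoffman's bound for the distance to a polyhedron [7] give

$$|B_i|\le\Lambda L_i(\Pi U)\le \Lambda_1|U-\Pi U|\le\Lambda_2\sum_j(u_j)_-.$$

Testing with $-(u_i)_-\omega$, summing over $i$ and using Young's inequality, we find

$$\frac d{dt}\sum_i\int(u_i)_-^2\,\omega\,dx\le\Lambda_\varepsilon\sum_i\int(u_i)_-^2\,\omega\,dx.$$

Grönwall's lemma shows that $U\in\mathcal K$. ∎

By (H2) and (H3) we have $H_z'A=v_zH_z$. Hence $h^\varepsilon=H_z(U^\varepsilon)$ solves the linear equation

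$$\partial_th^\varepsilon+\partial_x\big(v_z(U^\varepsilon)h^\varepsilon\big)=\varepsilon\partial_x^2h^\varepsilon. \tag{3.1}$$

Since $\partial_tU^\varepsilon$ is bounded in $W^{-2,\infty}(\mathbb R)$, we may pass to a subsequence such that $U^\varepsilon(t)\rightharpoonup U(t)$ for every $t$. The limit takes values in the convex set $\mathcal K$. We denote the coordinates of $U^\varepsilon$ and $U$ by $(S^\varepsilon,\zeta^\varepsilon)$ and $(S,\zeta)$.

### 3.2. Compactness of the tie lines

For $h\in L^1_{loc}(\mathbb R)$, let $Z(h)$ be the least number of jumps of a step function $\kappa:\mathbb R\to\{-1,1\}$ with $\kappa h\ge0$ a.e. We set $Z(h)=\infty$ if there is no such function.

**Lemma 3.2.** *For every $t$, $\zeta^\varepsilon(t)\to\zeta(t)$ in $L^1_{loc}(\mathbb R)$ and $|H_z(U^\varepsilon(t))|\rightharpoonup|H_z(U(t))|$. Moreover $\operatorname{TV}T(U^\varepsilon(t))\le\operatorname{TV}T(U_0)$ for every truncation $T$.*

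*Proof. Step 1 (no cancellation in the limit):* Fix $k$, $z$, $t$ and $\delta>0$, and let $h=H_z(U(t))$. Choose a step function $\tilde h_0$ with finitely many jumps and $\int|H_z(U_0)-\tilde h_0|\,\omega\le\delta$. Let $\tilde h^\varepsilon$ solve (3.1), with the same coefficient $v_z(U^\varepsilon)$ and with datum $\tilde h_0$. By Lemma A.1, for a constant $\Lambda_t$ independent of $\varepsilon$ and $\delta$,

$$\int|h^\varepsilon(t)-\tilde h^\varepsilon(t)|\,\omega\le\Lambda_t\delta,\qquad Z(\tilde h^\varepsilon(t))\le Z(\tilde h_0).$$

Thus there are functions $\kappa^\varepsilon$ with values $\pm1$ and a bounded number of jumps such that

$$\int|h^\varepsilon(t)|\,\omega\le\int\kappa^\varepsilon h^\varepsilon(t)\,\omega+2\Lambda_t\delta.$$

The family $\kappa^\varepsilon\omega$ is precompact in $L^1$, and $h^\varepsilon(t)\rightharpoonup h$. Letting $\varepsilon\to0$ and then $\delta\to0$ gives $\limsup\int|h^\varepsilon(t)|\,\omega\le\int|h|\,\omega$. With $\kappa=1$ on $\{h\ge0\}$ and $\kappa=-1$ elsewhere, it follows that

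$$\int\big(|h^\varepsilon(t)|-\kappa h^\varepsilon(t)\big)\,\omega\to0. \tag{3.2}$$

The integrand is nonnegative, so $|h^\varepsilon(t)|\rightharpoonup|h|$.

*Step 2 (strong convergence):* By (3.2) and (H3), $(z-\zeta_k^\varepsilon)_+\to0$ on $\{\zeta_k\ge z\}$ and $(\zeta_k^\varepsilon-z)_+\to0$ on $\{\zeta_k<z\}$, both in $L^1(\omega\,dx)$. Applying this to all $z$ in an arbitrarily fine finite grid in $\operatorname{int}I_k$, we obtain $\zeta^\varepsilon_k(t)\to\zeta_k(t)$.

*Step 3 (variation):* The coarea formula and (H3) give

$$\operatorname{TV}T(U^\varepsilon(t))=\int_{z'}^{z''}Z\big(H_z(U^\varepsilon(t))\big)\,dz.$$

By Lemma A.1(c), the integrand is bounded by its value at $t=0$. ∎

Along a further subsequence, $\varphi(U^\varepsilon)\rightharpoonup\psi$ and $|S^\varepsilon-S|\rightharpoonup e$ in space-time. In case (b) we may also assume that each of the countably many measures $|\partial_xT(U^\varepsilon)|$ converges to a Radon measure $m_T$. By Lemma 3.2, $A(U^\varepsilon)\rightharpoonup\psi g(\zeta)$. Therefore $U$ is a weak solution once we prove

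$$\psi=\varphi(U)\quad\text{a.e.} \tag{3.3}$$

### 3.3. Rescaling and uniform convergence of the tie lines

Fix a Lebesgue point $(t_0,x_0)$ of $U$, $\psi$ and $e$, with $t_0>0$. In case (b), we also require each $m_T$ to have finite density there with respect to two-dimensional Lebesgue measure. Almost every point qualifies. Values at $(t_0,x_0)$ are denoted by a bar.

Let $Q=(-3,3)^2$, take $\rho_j\to0$, and set $U^j(t,x)=U^{\varepsilon_j}(t_0+\rho_jt,x_0+\rho_jx)$. This function solves the viscous system on $Q$ with viscosity $\nu_j=\varepsilon_j/\rho_j$. We choose $\varepsilon_j$ so small, depending on $\rho_j$, that

$$\nu_j\to0,\qquad U^j\rightharpoonup\bar U,\qquad\varphi(U^j)\rightharpoonup\bar\psi,\qquad|S^j-\bar S|\rightharpoonup\bar e,\qquad\zeta^j\to\bar\zeta\ \text{ in }L^1(Q). \tag{3.4}$$

In case (b) we can arrange in addition that

$$|\partial_xT(U^j)|(Q)\to0\quad\text{for every truncation }T. \tag{3.5}$$

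Indeed, the rescaling multiplies this measure by $\rho_j^{-1}$, while $m_T$ gives mass $O(\rho_j^2)$ to the original square. Finally, the bound on $\partial_tU^j$ in $W^{-2,\infty}$ implies

$$\int U^j(t)\,\xi\,dx\to\bar U\int\xi\,dx, \tag{3.6}$$

uniformly for $|t|<3$ and $\xi$ in compact subsets of $L^1(-3,3)$.

For $k\ge1$ and $z\in\operatorname{int}I_k\setminus\{\bar\zeta_k\}$, define

$$h^j=\frac{H_z(U^j)}{H_z(\bar U)},\qquad W_z^j=\{h^j<0\},\qquad\lambda(z)=\frac{\bar\psi}{d_z(\bar U)}.$$

Thus $W_z^j$ is the open set where $\zeta_k^j$ and $\bar\zeta_k$ lie strictly on opposite sides of $z$. By a *path* we mean a graph $\{(t,\gamma(t)):t_1\le t\le t_2\}\subset[-1,1]^2$ with $\gamma$ continuous. It starts at time $t_1$ and ends at time $t_2$.

**Lemma 3.3** (Speed of a thin layer). *There is a sequence $\delta_j\to0$, depending on $z$, such that every path in $W_z^j$ satisfies*

$$|\gamma(t_2)-\gamma(t_1)-\lambda(z)(t_2-t_1)|\le\delta_j.$$

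*Proof. Step 1 (the negative part is negligible):* Let $v^j=v_z(U^j)$. By (3.4) and (H3),

$$h^j\rightharpoonup1,\qquad v^jh^j=\varphi(U^j)\frac{H_z'g(\zeta^j)}{H_z(\bar U)}\rightharpoonup\lambda(z),\qquad h^j_-\to0\ \text{ in }L^1(Q). \tag{3.7}$$

Lemma A.1(a) provides one measure $\mu^j\ge0$ such that, for both signs,

$$\partial_th^j_\pm+\partial_x(v^jh^j_\pm)-\nu_j\partial_x^2h^j_\pm=-\mu^j. \tag{3.8}$$

We test the equation for $h_-^j$, up to an arbitrary time, with a fixed nonnegative function in $C_c^\infty(Q)$ equal to $1$ on $[-2,2]^2$. This gives

$$\mu^j([-2,2]^2)+\sup_{|t|\le2}\int_{-2}^2h^j_-(t)\,dx\to0. \tag{3.9}$$

*Step 2 (mass to the left of the path):* Fix a smooth nondecreasing $\chi$ with $\chi=0$ for $x\le-2$ and $\chi=1$ for $x\ge-3/2$, and set

$$J(t)=\int_{-2}^{\gamma(t)}\chi\,h_+^j(t)\,dx.$$

The function $h_+^j$ vanishes in a neighbourhood of the path. We may therefore use $\chi(x)\mathbf 1_{\{x<\gamma(t)\}}$, smoothed inside that neighbourhood, as a test function in (3.8). We obtain

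$$\Big|J(t_2)-J(t_1)-\int_{t_1}^{t_2}\!\!\int h_+^j\,(v^j\chi'+\nu_j\chi'')\,dx\,dt\Big|\le\mu^j([-2,2]^2).$$

By (3.7), the double integral equals $\lambda(z)(t_2-t_1)+o(1)$. By (3.6) and (3.9), $J(t)=\gamma(t)+\int_{-2}^0\chi\,dx+o(1)$. Both errors are uniform over all paths, because the test functions $\mathbf 1_{(t_1,t_2)}\chi'$ and $\mathbf 1_{(-2,y)}\chi$ range over compact subsets of $L^1$. ∎

The next lemma is a version of the classical nodal curve argument, *cf.* [13]. Let $Q_0=[-\frac14,\frac14]^2$.

**Lemma 3.4** (Backward paths). *Every point of $W_z^j\cap Q_0$ is the end of a path in $W_z^j$ which starts outside $[-\frac12,\frac12]^2$.*

*Proof.* Let $E$ be the set of starting points of paths in $W_z^j$ which end at the given point, and suppose $E\subset[-\frac12,\frac12]^2$. Since $v_z$ is Lipschitz, we can choose $a>\|\partial_xv^j\|_{L^\infty([-1,1]^2)}$. Then $u=e^{-at}h^j$ satisfies

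$$\mathcal Lu:=\partial_tu+v^j\partial_xu-\nu_j\partial_x^2u=-(a+\partial_xv^j)u\quad\text{a.e.}$$

The minimum of $u$ over $\overline E$ is negative. Let it be attained at $(t',x')$. Take a small open square $D\subset W_z^j\cap(-1,1)^2$ centred at this point, on which $\mathcal Lu$ has a positive lower bound.

Points of $E$ come arbitrarily close to $(t',x')$. Hence any point of $D^-=D\cap\{t<t'\}$ can be joined, by a segment in $D$, to a point of $E$ at a later time. So $D^-\subset E$, and $u\ge u(t',x')$ on $\overline{D^-}$.

For small $\eta>0$, the function $u+\eta\big((x-x')^2+t'-t\big)$ is a supersolution of $\mathcal L$ in $D^-$. On the parabolic boundary of $D^-$ it is strictly larger than at $(t',x')$. This contradicts the weak minimum principle. ∎

**Proposition 3.5** (Uniform convergence). *If $\bar\psi\ne0$, or if (b) holds, then $\zeta^j\to\bar\zeta$ uniformly on $Q_0$.*

*Proof.* Suppose not. Along a subsequence there are $k\ge1$, rationals $z',z''\in\operatorname{int}I_k$ and points of $Q_0$ at which $\zeta_k^j>z''>z'>\bar\zeta_k$, or the same with all inequalities reversed. The two cases are symmetric, and we treat the first.

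Lemma 3.4 gives paths in $W^j_{z''}$ which end in $Q_0$ and start outside $[-\frac12,\frac12]^2$. Each has duration or displacement at least $1/4$. By Lemma 3.3, their durations are therefore at least some $\tau>0$ for large $j$.

Since $W^j_{z''}\subset W^j_{z'}$, Lemma 3.3 applies to the same paths with both $z'$ and $z''$. Hence $\lambda(z')=\lambda(z'')$. As $d_{z'}(\bar U)\ne d_{z''}(\bar U)$, this is impossible if $\bar\psi\neq0$.

If (b) holds, let $T$ be the truncation of $\zeta_k$ to $[z',z'']$. Then $T(U^j)=z''$ on the path, so at each time along the path

$$\operatorname{TV}_{[-1,1]}T(U^j(t))\ge z''-\frac12\int_{-1}^1T(U^j(t))\,dx.$$

On the other hand, $T(U^j)\to z'$ in $L^1(Q)$. Integrating in time gives $\liminf|\partial_xT(U^j)|(Q)\ge\tau(z''-z')$, which contradicts (3.5). ∎

### 3.4. Identification of the limit

*Proof of Theorem 2.4.* To prove (3.3), we show that $\bar\psi=\varphi(\bar U)$.

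*Step 1 (extreme saturations):* By (H4) and (3.4), $S^j\rightharpoonup\bar S$. If $\bar S$ is an endpoint of $I_0$, this convergence is strong, so $\bar\psi=\varphi(\bar U)$ and $\bar e=0$. From now on $\bar S\in\operatorname{int}I_0$, and we write $G=G_{\bar S}$ and $\bar G=G(\bar\zeta)$.

*Step 2 (touching the potential):* The conservation law for $P_{\bar S}(U^j)$ provides a potential $M^j$ on $Q$ with $M^j(0,0)=0$ and

$$\partial_xM^j=(S^j-\bar S)G(\zeta^j),\qquad\partial_tM^j+\varphi(U^j)G(\zeta^j)=\nu_j\partial_x^2M^j. \tag{3.10}$$

By Lemma 3.1, $M^j$ is $C^1$ in $t$ and $C^2$ in $x$. By (3.6), its oscillation in $x$ tends to zero uniformly in $t$. Averaging the second equation against a fixed test function in $x$ and using (3.4), we deduce that

$$u^j:=M^j/\bar G+t\bar\psi\to0\quad\text{uniformly on }[-1,1]^2.$$

Hence $u^j-t^2-x^2$ attains its maximum over $[-1,1]^2$ at points $(t_j,x_j)\to(0,0)$. At these points $\partial_xu^j\to0$, $\partial_tu^j\to0$ and $\partial_x^2u^j\le2$. The first equation in (3.10) shows that $S^j(t_j,x_j)\to\bar S$. Let $\zeta^-$ be a limit point of $\zeta^j(t_j,x_j)$. Define $\zeta^+$ in the same way from the minima of $u^j+t^2+x^2$. The second equation in (3.10) yields

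$$\varphi(\bar S,\zeta^-)\,G(\zeta^-)\le\bar\psi\,\bar G\le\varphi(\bar S,\zeta^+)\,G(\zeta^+). \tag{3.11}$$

*Step 3 (the flux):* If $\bar\psi\ne0$ or (b) holds, Proposition 3.5 gives $\zeta^\pm=\bar\zeta$, and (3.11) becomes $\bar\psi=\varphi(\bar U)$. Otherwise $\bar\psi=0$ and (a) holds. Then (3.11) reads $\varphi(\bar S,\zeta^-)\le0\le\varphi(\bar S,\zeta^+)$, so (a) forces $\varphi(\bar S,\cdot)\equiv0$. Again $\bar\psi=\varphi(\bar U)$.

This proves (3.3), and $U$ is a weak solution. Property (i) follows from Lemma 3.2.

*Step 4 (entropy inequalities):* By Lemma A.1(a), $|h^\varepsilon|$ is a subsolution of (3.1). We know that $|h^\varepsilon|\rightharpoonup|H_z(U)|$. The corresponding flux is $v_z|H_z|=\operatorname{sgn}(d_z)\,\varphi\,|H_z'g(\zeta)|$, and $d_z$ has constant sign on $\mathcal K$. So the flux converges by (i) and (3.3), which proves (ii).

*Step 5 (strong convergence):* Suppose $\varphi(\bar U)\ne0$. Let $\Phi(p)=\varphi(\bar S+p,\bar\zeta)-\varphi(\bar U)$, extended continuously to $\mathbb R$, and assume that $\Phi$ is strictly convex on $[-\eta,\eta]$. By Proposition 3.5 and (3.10), uniformly on $Q_0$,

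$$\partial_xu^j=S^j-\bar S+o(1),\qquad\partial_tu^j+\Phi(\partial_xu^j)=\nu_j\partial_x^2u^j+o(1).$$

For $|t|,|x|<1/8$, set

$$\tilde u^j(t,x)=\max_{|y|\le1/8}\big(u^j(t,x+y)-\eta|y|\big).$$

This function is Lipschitz, semiconvex in $x$, and tends to zero uniformly. For large $j$ any maximiser $y$ is interior. Therefore $|\partial_xu^j(t,x+y)|\le\eta$, with equality unless $y=0$.

At almost every point, the first derivatives of $\tilde u^j$ equal those of $u^j$ at $(t,x+y)$, and $\partial_x^2\tilde u^j(t,x)\ge\partial_x^2u^j(t,x+y)$. The singular part of $\partial_x^2\tilde u^j$ is nonnegative. Thus, in the sense of distributions,

$$\partial_t\tilde u^j+\Phi(\partial_x\tilde u^j)\le\nu_j\partial_x^2\tilde u^j+o(1).$$

Let $\ell$ be a subgradient of $\Phi$ at $0$. Since $\tilde u^j\to0$, the nonnegative function $\Phi(\partial_x\tilde u^j)-\ell\,\partial_x\tilde u^j$ tends to zero in $L^1_{loc}$. By strict convexity, $\partial_x\tilde u^j\to0$ in measure. Where $|\partial_x\tilde u^j|<\eta$ we have $y=0$ and $\partial_x\tilde u^j=\partial_xu^j$. Hence $S^j\to\bar S$ in measure near the origin, and $\bar e=0$.

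The concave case follows by replacing $u^j$ with $-u^j$ and $\Phi(p)$ with $-\Phi(-p)$. This proves (iii). ∎

## 4. Application to the two models

### 4.1. Coordinates on a simplex

Given nodes $\sigma_1<\dots<\sigma_n$ and $p\in\Delta$, let $R(z,p)=\sum_ip_i/(z-\sigma_i)$.

**Lemma 4.1.** *There is a homeomorphism $p\mapsto(r_1,\dots,r_{n-1})$ from $\Delta$ onto $\prod_k[\sigma_k,\sigma_{k+1}]$ such that*

$$R(z,p)=\frac{\prod_k(z-r_k)}{\prod_i(z-\sigma_i)}. \tag{4.1}$$

*For $z\in(\sigma_k,\sigma_{k+1})$, $R(z,p)$ is the product of $r_k-z$ and a positive continuous function of $p$. The truncation of $r_k$ to any compact subinterval of $(\sigma_k,\sigma_{k+1})$ is Lipschitz in $p$.*

*Proof.* If all $p_i>0$, then $R$ has one zero between consecutive nodes, which gives (4.1). For other $p$ we pass to the limit. The ordered roots of the numerator are determined by $p$. Conversely, for $r$ in the product of intervals, the residues of the right-hand side of (4.1) are nonnegative, sum to one, and depend continuously on $r$. This proves the first claim. The second follows by counting negative factors in (4.1).

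Let $T$ be such a truncation, and suppose $T(p)<T(\tilde p)$. Then $R(T(p),p)\le0\le R(T(\tilde p),\tilde p)$. Since $-\partial_zR\ge(\sigma_n-\sigma_1)^{-2}$ between the nodes,

$$\frac{T(\tilde p)-T(p)}{(\sigma_n-\sigma_1)^2}\le R(T(p),p)-R(T(\tilde p),p)\le R(T(\tilde p),\tilde p)-R(T(\tilde p),p).$$

The last expression is at most a constant times $|\tilde p-p|$. ∎

### 4.2. Gas injection

*Proof of Theorem 2.2.* The change of variable $x\mapsto x-t$ replaces the flux by $A(C)=F(C)-C$. Set $\sigma_i=1/(1-K_i)$ and relabel the components so that

$$\sigma_1<\dots<\sigma_l<0<1<\sigma_{l+1}<\dots<\sigma_n.$$

On $\Delta_2$ we have $Y_i-X_i=C_i/(S-\sigma_i)$. Summing over $i$ gives $R(S,C)=0$, so $S=r_l(C)$. Moreover $\Delta_2=\{R(0,C)\ge0\ge R(1,C)\}=\{0\le r_l\le1\}$.

We define $S=r_l$ on all of $\mathcal K=\Delta$, and $\zeta=(r_k)_{k\ne l}$. Let $\varphi=f-S$ on $\Delta_2$ and $\varphi=0$ elsewhere. Define $G$ and $g$ by

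$$G(z,\zeta)=-\frac{\prod_{k\ne l}(z-r_k)}{\prod_i(z-\sigma_i)}=\sum_i\frac{g_i(\zeta)}{z-\sigma_i}.$$

Then

$$R(z,C)=(S-z)G(z,\zeta). \tag{4.2}$$

Comparing residues gives $C_i=(S-\sigma_i)g_i$. Hence $A=\varphi g$, which is (H2).

By Lemma 4.1, the truncation of $S$ to $[0,1]$ is Lipschitz. Since $\varphi$ vanishes for $S\notin(0,1)$, the functions $\varphi$ and $\varphi/(S-z)$, $z\notin[0,1]$, are Lipschitz on $\Delta$. The latter is taken to be zero outside $\Delta_2$. In particular $A_i=C_i\,\varphi/(S-\sigma_i)$ is Lipschitz and bounded by a multiple of $C_i$. Also $\sum_iA_i=0$, because $G=O(z^{-2})$ at infinity. This gives (H1), with the inequalities $C_i\ge0$ and $\pm(\sum_iC_i-1)\ge0$.

Finally, by (4.2) and Lemma 4.1, (H3) holds with $H_z=R(z,\cdot)$ and $d_z=S-z$, and (H4) holds with $P_a=R(a,\cdot)$.

If $f$ depends on $S$ only, then (a) holds. If $C_0$ has bounded variation, then (b) holds by Lemma 4.1. Theorem 2.4 applies. ∎

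### 4.3. Polymer flooding

*Proof of Theorem 2.3. Step 1 (the affine functions):* The conserved variable is $U=(s,m_1,\dots,m_n)$, with $m_i=(s+\alpha_i\theta)c_i$. The flux is $A=\varphi g$, with $\varphi=f$ and $g=(1,c)$. We use Lemma 4.1 with the nodes $0,\alpha_1,\dots,\alpha_n$ and the probability vector $p(c)=\theta\,(1,\beta_1c_1,\dots,\beta_nc_n)$. Set

$$H_z(U)=1+\frac sz+\sum_i\frac{\beta_im_i}{z-\alpha_i}.$$

A direct computation gives

$$H_z'g=\frac{R(z,p(c))}\theta,\qquad H_z(U)=(s+z\theta)\,H_z'g. \tag{4.3}$$

*Step 2 (the state space):* Choose $z_*\in(0,\alpha_1)$ so small that $c_0$ takes values in the compact set

$$\Gamma=\Big\{c\in[0,\infty)^n:\ \sum_i\frac{\beta_ic_i}{\alpha_i-z_*}\le\frac1{z_*}\Big\}=\{c:\ r_1(p(c))\ge z_*\}.$$

Let $\mathcal K=\{0\le s\le1,\ m_i\ge0,\ H_{z_*}\ge0\}$. By (4.3), the map $(s,c)\mapsto U$ sends $[0,1]\times\Gamma$ into $\mathcal K$. To invert it we set $c_i=m_i/(s+\alpha_i\theta)$, where $\theta>0$ must solve

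$$\theta+\sum_i\frac{\beta_im_i\theta}{s+\alpha_i\theta}=1.$$

The left-hand side has derivative at least $1$ in $\theta$, and is at least $1$ at $\theta=1$. At $\theta_*=z_*/\alpha_n$, the inequality $H_{z_*}\ge0$ bounds the sum by

$$\Big(1+\frac s{z_*}\Big)\max_i\frac{(\alpha_i-z_*)\theta_*}{s+\alpha_i\theta_*}\le\max_i\Big(1-\frac{z_*}{\alpha_i}\Big)=1-\theta_*.$$

There is thus a unique root. It lies in $[\theta_*,1]$ and is Lipschitz in $U$, and the resulting $c$ belongs to $\Gamma$ by (4.3). So $(s,c)\mapsto U$ is a bi-Lipschitz map from $[0,1]\times\Gamma$ onto $\mathcal K$.

*Step 3 (the hypotheses):* We have $|f|\le\Lambda s$, $|f-1|\le\Lambda(1-s)$ and $m_i\ge\alpha_i\theta_*c_i$. Together with (4.3) at $z=z_*$, these give (H1).

The map $c\mapsto p(c)$ is a homeomorphism from $\Gamma$ onto $\{p:r_1(p)\ge z_*\}$, because the first entry of $p$ is positive on the latter set. Hence (H2) holds with $S=s$, $\zeta=r(p(c))$, $I_0=[0,1]$, $I_1=[z_*,\alpha_1]$ and $I_k=[\alpha_{k-1},\alpha_k]$ for $k\ge2$. By (4.3) and Lemma 4.1, (H3) holds with $d_z=s+z\theta$. Hypothesis (H4) holds with $P_a=s-a$.

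The two alternatives in Theorem 2.3 imply (a) and (b), respectively, and Theorem 2.4 applies. ∎

## Appendix A. Properties of the linear equation

**Lemma A.1.** *Let $0<\varepsilon\le1$, let $v$ be measurable with $|v|\le V$, and let $h_0\in L^\infty(\mathbb R)$. The problem*

$$\partial_th+\partial_x(vh)=\varepsilon\partial_x^2h,\qquad h(0)=h_0,$$

*has a unique solution $h\in C([0,\infty);L^2_{loc})$ which is bounded on bounded time intervals and has $\partial_xh\in L^2_{loc}$. Moreover:*

- *(a) there is a Radon measure $\mu\ge0$ such that $\partial_th_\pm+\partial_x(vh_\pm)-\varepsilon\partial_x^2h_\pm=-\mu$ for $t>0$;*
- *(b) $\int|h(t)|\,\omega\le e^{(V+1)t}\int|h_0|\,\omega$;*
- *(c) $Z(h(t))\le Z(h_0)$.*

*Proof.* Existence, with bounds depending on $v$ only through $V$, follows from Duhamel's formula and the local energy estimate.

Let $\eta_\delta$ be a mollification of the positive part at scale $\delta$. Then

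$$\partial_t\eta_\delta(h)+\partial_x\big(vh\,\eta_\delta'(h)\big)-\varepsilon\partial_x^2\eta_\delta(h)\le v\,h\,\eta_\delta''(h)\,\partial_xh.$$

The right-hand side tends to zero in $L^1_{loc}$, since $h\eta_\delta''(h)$ is bounded and tends to zero pointwise. This gives (a) for $h_+$, and $h_-=h_+-h$ has the same measure $\mu$. Testing with $\omega$ gives (b), and hence uniqueness.

For smooth $v$ with bounded derivatives and $h_0\in C_c^\infty$, (c) is Sturm's theorem: the number of sign changes of a bounded solution of a linear parabolic equation on the line does not increase, *cf.* [15, 13, 1]. In general we mollify $v$. We also set $h_0$ to zero near its sign changes and near infinity, and then mollify it, which does not increase $Z(h_0)$. By the uniform bounds and uniqueness, the corresponding solutions converge to $h(t)$ in $L^1_{loc}$. Finally, $Z$ is lower semicontinuous for this convergence, because step functions with values $\pm1$ and a bounded number of jumps form a compact subset of $L^1_{loc}$. ∎
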